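\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{amsrefs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fin}{\mathcal{F}in}
\newcommand{\hot}{\hat{\otimes}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cofi}{\operatorname{cofiber}}
\newcommand{\colim}{\operatorname*{colim}}

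\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title{Trace class operators and assembly maps for linear Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $G$ be a closed subgroup of $GL_n(\C)$ and $A$ a separable $C^*$-algebra with a continuous action of $G$. Write $\cL^1$ for the trace class, $\hot$ for the projective tensor product, and $L^1_c(G,\cL^1\hot A)$ for the convolution algebra of compactly supported integrable functions. When $G$ is discrete and $A=\C$, this is the group algebra $\cL^1[G]$. Its homotopy algebraic $K$-theory maps to the operator $K$-theory of the reduced crossed product, which is also the target of the Baum--Connes assembly map:
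\begin{equation}\label{intro:maps}
KH_*(L^1_c(G,\cL^1\hot A))\overset{\gamma}{\longrightarrow}K_*(A\rtimes_rG)\overset{\mu}{\longleftarrow}\Ktop_*(G;A).
\end{equation}
For discrete groups, the $KH$-isomorphism conjecture of \cite{balukh} predicts that $\gamma$ and $\mu$ are the same map. We prove this for every $G$ as above, discrete or not, and for all coefficients.

\begin{thm}\label{thm:main}
Let $G\subset GL_n(\C)$ be a closed subgroup and $A$ a separable $G$-$C^*$-algebra. There is an isomorphism
\[
\nu:KH_*(L^1_c(G,\cL^1\hot A))\overset{\cong}{\longrightarrow}\Ktop_*(G;A)
\]
such that $\mu\nu=\gamma$.
\end{thm}

Thus the Baum--Connes conjecture with coefficients holds for these groups before the convolution algebra is completed. The theorem has the following consequences.

\begin{coro}\label{coro:main}
Let $G$ and $A$ be as above, and put $R=L^1_c(G,\cL^1\hot A)$.
\begin{itemize}
\item[i)] Algebraic $K$-theory and cyclic homology over $\Q$ fit into an exact sequence
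\[
\Ktop_{m+1}(G;A)\to HC_{m-1}(R)\to K_m(R)\to \Ktop_m(G;A)\to HC_{m-2}(R).
\]
In particular $K_0(R)=\Ktop_0(G;A)$.
\item[ii)] If $G$ has finitely many components, then $K_0(L^1_c(G,\cL^1))\to K_0(C^*_r(G))$ is an isomorphism.
\item[iii)] If $A$ is tensored with the compact operators $\cK$, the trace class can be omitted:
$KH_*(L^1_c(G,\cK\otimes_{\min}A))\cong\Ktop_*(G;A)$.
\item[iv)] If $G$ is discrete, then the assembly map
\[
H_*^G(\cE(G,\fin),KH(\cL^1))\to KH_*(\cL^1[G])
\]
is an isomorphism.
\end{itemize}
\end{coro}

The rational surjectivity of the map in iv) is the hypothesis under which Corti\~nas and Tartaglia \cite{trace}*{Theorem 1.1} obtain the rational injectivity of the $K$-theory assembly maps for $\Z$ and for number fields. Rational injectivity in iv) is a theorem of Yu for all groups \cite{yu}. Bijectivity was known for groups satisfying the Farrell--Jones conjecture, such as lattices in Lie groups \cite{klr}. Part iii) was proved in \cite{compact} for discrete groups with the Haagerup property.

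For Lie groups which are not discrete, the $K$-theoretic results we know of concern completions of the convolution algebra. Lafforgue \cite{laf} treats $L^1(G,A)$ and other unconditional completions, and Bradd \cite{bradd} treats Casselman's algebra of a reductive group. Periodic cyclic homology of smooth crossed products is reduced to a maximal compact subgroup in \cite{nistor} and \cite{smooth}. The conjecture for $A\rtimes_rG$ itself is open in this generality (see \cite{mty}), and we say nothing about the surjectivity of $\mu$. Our method needs a finite dimensional representation, so it does not settle the isomorphism conjecture for arbitrary groups.

The proof of Theorem \ref{thm:main} rests on two freedoms which compact supports allow and a $C^*$-norm does not. The first is that one may twist by representations on Hilbert space which are not unitary. The Dolbeault complex of a flag variety or of a projective space is such a representation. It is exactly equivariant and finitely summable, and it gives a transfer map. The second is that a positive cocycle $c$ can be joined to the trivial one by the path $c^t$. It follows that a line bundle which is positive along a closed invariant set acts trivially on germs along that set. This lets us remove closed sets from projective bundles without losing any classes. After one flag variety and $2n$ projective bundles we arrive at a manifold $Y$ on which $G$ acts properly, together with a surjection
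\begin{equation}\label{intro:surj}
\bE_*(C_c^\infty(Y))\to\bE_*(\C).
\end{equation}
Here $\bE$ is any equivariant homology theory which is diffeotopy invariant and stable under the Schatten ideals. For proper actions $\gamma$ and $\mu$ are both isomorphisms, and \eqref{intro:surj} reduces the theorem to that case.

Several of these ideas have a history. Homotopies through non-unitary representations are due to Lafforgue \cite{laf}. Some departure from unitarity is unavoidable here, by Puschnigg's theorem on finitely summable Fredholm modules over higher rank lattices \cite{pus}. Transfer along the flag variety is Atiyah's holomorphic induction. Flag varieties were used to represent the $\gamma$-element in \cite{yun}, and to study the cyclic cohomology of lattices in \cite{fuchs}. The pseudodifferential description of $\mu$ which we use is standard; compare \cite{dh}.

The plan of the paper is this. Section \ref{sec:theories} introduces stable theories and shows that $KH$ with trace class coefficients is one. Section \ref{sec:index} constructs the Dolbeault transfer (Proposition \ref{prop:dolb}). The surjection \eqref{intro:surj} is Theorem \ref{thm:reduction}, the main result of Section \ref{sec:reduction}. Theorem \ref{thm:main} is proved in Section \ref{sec:compa}, and Corollary \ref{coro:main} in Section \ref{sec:coro}.

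\section{Stable theories}\label{sec:theories}

From now on $G$ is a closed subgroup of $GL_n(\C)$; we may assume that $n\ge 2$. Manifolds are smooth, Hausdorff and second countable, and Hilbert spaces are separable.

\subsection{$G$-algebras}
We shall need algebras of germs, which carry no useful Hausdorff topology. So we work in the category $\cV$ of ind-objects $V=(V_i)$ of Fr\'echet spaces. The symbol $\otimes$ denotes the completed projective tensor product, applied termwise, and $|V|=\colim_iV_i$ is the underlying vector space. For a manifold $W$, we regard $C_c^\infty(W)$ as the system of the spaces $C^\infty_C(W)$ of functions supported in a compact set $C$. Then $C_c^\infty(W)\otimes C_c^\infty(W')=C_c^\infty(W\times W')$.

A \emph{family} of maps $\phi_g:V\to V'$ is a collection of morphisms $V\to(C(\Omega,V'_j))_j$, one for each compact $\Omega\subset G$, compatible with restriction. Families can be composed and tensored. An identity between families is required to hold, for each $i$ and each compact set of parameters, once the target index is large enough.

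A \emph{$G$-algebra} is an associative algebra $A$ in $\cV$ with a family of automorphisms $a\mapsto g(a)$ satisfying the laws of an action. A \emph{morphism} of $G$-algebras is a family $\phi_g:A\to B$ such that
\begin{equation}\label{morphism}
\phi_{gh}(a\,g(a'))=\phi_g(a)\,g(\phi_h(a')).
\end{equation}
Equivariant homomorphisms are the morphisms which do not depend on $g$. Let $L^1_c(G)=(L^1(\Omega))_\Omega$. The crossed product $A\rtimes G$ is $L^1_c(G)\otimes A$ with the convolution product. A morphism induces a homomorphism of crossed products, by $(\phi f)(g)=\phi_g(f(g))$.

An \emph{extension} is a sequence $I\to A\to B$ of equivariant homomorphisms such that
\[
0\to|I\otimes V|\to|A\otimes V|\to|B\otimes V|\to0
\]
is exact for every Fr\'echet space $V$. Linearly split exact sequences have this property. So do filtered colimits of short exact sequences of nuclear Fr\'echet spaces.

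\begin{lem}\label{lem:untwist}
Let $\pi$ be a strongly continuous representation of $G$ by bounded operators on a Hilbert space $\cH$, and let $1\le p<\infty$. Let $\cJ\subset\cL^p(\cH)$ be a closed subalgebra stable under left and right multiplication by $\pi(G)$. Then $\phi_g(T)=T\pi(g)$ is an isomorphism from $\cJ$ with the conjugation action to $\cJ$ with the trivial action.
\end{lem}
\begin{proof}
The contragredient representation is weakly continuous, hence strongly continuous. By approximation with operators of finite rank, $g\mapsto T\pi(g)$ and $g\mapsto\pi(g)T$ are continuous in $\cL^p$. Both sides of \eqref{morphism} equal $a\pi(g)a'\pi(h)$. The inverse is $T\mapsto T\pi(g)^{-1}$.
\end{proof}

\subsection{The axioms and the main example}
A \emph{stable theory} is a functor $\bE$ from $G$-algebras and their morphisms to the $\infty$-category of spectra, with the following properties.
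\begin{itemize}
\item[(a)] It sends extensions to fibration sequences.
\item[(b)] It sends $A\to A\otimes C^\infty[0,1]$ to an equivalence.
\item[(c)] It sends $A\to A\otimes\cL^p(\cH)$, $a\mapsto a\otimes e$, to an equivalence. Here $1\le p<\infty$, $\cH\neq0$ is any Hilbert space with trivial action, and $e$ is any idempotent of rank one.
\end{itemize}
We write $\bE_*$ for the homotopy groups. By (b), diffeotopic morphisms induce the same map, and $\bE$ vanishes on square zero algebras. The map in (c) does not depend on $e$, and we use it to identify $\bE_*(A\otimes\cL^p(\cH))$ with $\bE_*(A)$. By (a), $\bE$ is additive on finite products, and so on sums of orthogonal homomorphisms.

If $\bE$ is a stable theory, then so is $\bE(A\otimes-)$ for every $G$-algebra $A$. The cofiber of a natural transformation of stable theories is again a stable theory.

\begin{prop}\label{prop:example}
The functor $\bK(A)=KH(|\cL^1\otimes(A\rtimes G)|)$ is a stable theory.
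\end{prop}
\begin{proof}
We use that $KH$ satisfies excision, is nilinvariant and matrix stable, and commutes with filtered colimits \cite{kh}. We also use that if $v,w$ are multipliers of a ring with $wv=1$, then $x\mapsto vxw$ induces the identity on $KH$ \cite{friendly}*{\S2.2}. Excision gives (a).

Let $\fB$ be an algebra in $\cV$ and $1\le r\le s\le2r$. The product of $S=|\cL^s\otimes\fB|$ lifts to a bilinear map with values in $S'=|\cL^r\otimes\fB|$, whose pullback to $S'$ is the product of $S'$. So the kernel of $S'\to S$ has square zero, and its image is an ideal which contains $S^2$. It follows that $KH(|\cL^p\otimes\fB|)$ does not depend on $p$.

Now let $\fB=(V_i)=A\rtimes G$. The functor $D\mapsto KH_m(\colim_iD\hot V_i)$ on complete locally convex algebras is split exact and $M_2$-stable. The theorem of Cuntz and Thom says that any such functor becomes diffeotopy invariant after tensoring the variable with $\cL^2$ (\cite{cut}*{Theorem 4.2.1}, \cite{CT}*{Theorem 6.1.6}). This proves (b).

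It remains to prove (c) for $p=1$ and $\cH=\ell^2$. Put $\cL=\cL^1$. Let $\iota,\iota':\cL\to\cL\otimes\cL$ be the maps $x\mapsto x\otimes e$ and $x\mapsto e\otimes x$, and let $\theta:\cL\otimes\cL\to\cL^1(\ell^2\otimes_2\ell^2)\cong\cL$. Both $\theta\iota$ and $\theta\iota'$ have the form $x\mapsto vxw$ with $wv=1$. Since $\cL=\ell^2\hot\overline{\ell^2}$, each permutation of the factors of $\cL\otimes\cL\otimes\cL$ is conjugation by an invertible multiplier. So after tensoring with $\fB$ and applying $KH_*$, we have $\theta\iota=1$ and
\[
\iota\theta=(\theta\otimes1)\circ(z\mapsto z\otimes e)=(\theta\otimes1)\circ(z\mapsto e\otimes z)=\theta\iota'\otimes1=1.\qedhere
\]
\end{proof}

\subsection{Line bundles}\label{subsec:line}
Let $\bE$ be a stable theory and $W$ a $G$-manifold. We abbreviate $\bE_*(C_c^\infty(W))$ to $\bE_*(W)$. Let $M$ be an equivariant complex line bundle on $W$ and $M'$ an equivariant vector bundle. Suppose given smooth bundle maps $j:M\to M'$ and $q:M'\to M$, not necessarily equivariant, with $qj=1$. Then
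\begin{equation}\label{twist}
\phi_g(f)=f\cdot j\,g(q)
\end{equation}
is a morphism $C_c^\infty(W)\to C_c^\infty(W,\End M')$, because $g(q)g(j)=1$. Two such morphisms, given by $(M'_0,j_0,q_0)$ and $(M'_1,j_1,q_1)$, become diffeotopic in $\End(M_0'\oplus M_1')$ through
\begin{equation}\label{rotation}
j_t=(\cos t)j_0+(\sin t)j_1,\qquad q_t=(\cos t)q_0+(\sin t)q_1\qquad(0\le t\le\pi/2).
\end{equation}
We can always take $M'=W\times\C^r$, with trivial action on $\C^r$. By (c), \eqref{twist} then induces an operator
\[
[M]:\bE_*(W)\to\bE_*(W),
\]
which by \eqref{rotation} does not depend on the choices. Taking tensor products of the maps $j$ and $q$ shows that $[M_1][M_2]=[M_1\otimes M_2]$. These operators commute with extension by zero from invariant open subsets.

\section{The index of a non-unitary complex}\label{sec:index}

Fix a stable theory $\bE$. An \emph{acyclic $G$-complex} is a complex $\cH^a\to\dots\to\cH^b$ of Hilbert spaces with a strongly continuous representation $\pi$ of $G$ by bounded chain maps. We require that $a\le0\le b$, that $a<b$, and that all $b-a$ differentials be bounded and nonzero. We also require a bounded contraction $h$, $dh+hd=1$, such that $g\mapsto\pi(g)h\pi(g)^{-1}$ is norm continuous. Direct sums of acyclic $G$-complexes are acyclic $G$-complexes.

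Fix $p<\infty$. The operators $T$ of degree zero with $[d,T]\in\cL^p$ form a Banach algebra under $\|T\|+\|[d,T]\|_p$. Let $\cD=\cD(\cH)$ be the closed subalgebra on which $G$ acts continuously by conjugation. Put
\[
\cZ=\{T\in\cD:[d,T]=0\},\qquad\cJ=\prod_q\cL^p(\cH^q),\qquad\cZ_0=\cZ\cap\cJ,
\]
where the last two carry the $\cL^p$-norm. Let $Q=\cofi(\bE(\cZ)\to\bE(\cD))$.

\begin{lem}\label{lem:Q}
For $a\le q\le b$, the map $\bE(\cL^p(\cH^q))\to Q$ is an equivalence.
\end{lem}
\begin{proof}
For $T\in\cD$, put $r(T)=dhT+hTd$. Then $r:\cD\to\cZ$ is bounded, and so is the map $T\mapsto T-r(T)=h[d,T]$ from $\cD$ to $\cJ$. Hence the sum maps on the semidirect products
\[
\cZ_0\rtimes\cZ\to\cZ\qquad\text{and}\qquad\cJ\rtimes\cZ\to\cD
\]
are linearly split surjections. They have the same kernel, $\{(-T,T):T\in\cZ_0\}$. By (a), $Q$ is the cofiber of $\bE(\cZ_0\rtimes\cZ)\to\bE(\cJ\rtimes\cZ)$. Both semidirect products are also split extensions of $\cZ$. Therefore the natural map
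\[
\cofi(\bE(\cZ_0)\to\bE(\cJ))\to Q
\]
is an equivalence.

To compute this cofiber we may assume, by Lemma \ref{lem:untwist}, that $G$ acts trivially on $\cZ_0$ and $\cJ$. For $a<q\le b$, let $B^q\neq 0$ be the kernel of $d$ in $\cH^q$. Restriction $\cZ_0\to\prod_q\cL^p(B^q)$ has a kernel of square zero. The complex $\cH$ is a direct sum of complexes $B^q\overset{1}{\to}B^q$ in degrees $q-1$ and $q$, and the diagonal action on these summands is a multiplicative section of the restriction map. So this section is an $\bE$-equivalence. By (c) and additivity, $\bE_*(\cZ_0)\to\bE_*(\cJ)$ is the map
\[
\bE_*(\C)^{b-a}\to\bE_*(\C)^{b-a+1},\qquad(x_q)_{a<q\le b}\mapsto(x_q+x_{q+1})_{a\le q\le b},
\]
where $x_a=x_{b+1}=0$. This map is injective, and each coordinate axis maps isomorphically onto its cokernel.
\end{proof}

Define the \emph{index map} as the composite
\[
\ind:\bE_*(\cD)\to\pi_*Q\cong\bE_*(\cL^p(\cH^0))\cong\bE_*(\C),
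\]
where the last isomorphism comes from Lemma \ref{lem:untwist} and (c). It vanishes on the image of $\bE_*(\cZ)$, and it is an isomorphism on each $\bE_*(\cL^p(\cH^q))$. It is natural in $\bE$ and compatible with the inclusions $\cD(\cH)\to\cD(\cH\oplus\cH')$.

\begin{prop}\label{prop:dolb}
Let $Z$ be a compact connected complex manifold of positive dimension on which $G$ acts smoothly by holomorphic maps. Assume that $H^q(Z,\cO)=0$ for $q>0$. Let $u:\bE_*(\C)\to\bE_*(Z)$ be induced by the constant functions. There is a map $\alpha:\bE_*(Z)\to\bE_*(\C)$, natural in $\bE$, such that:
\begin{itemize}
\item[i)] $\alpha u$ is an isomorphism.
\item[ii)] $\alpha[M]u=0$ for every equivariant holomorphic line bundle $M$ with $H^*(Z,M)=0$.
\end{itemize}
\end{prop}
\begin{proof}
For $M$ as in ii), let $\cH_M$ be the Dolbeault complex of $M$, with $\cH_M^q$ the Sobolev space of order $-q$ of $(0,q)$-forms. Let $\cH$ be the same complex for the trivial bundle, augmented by the constants $\cH^{-1}=\C$. Hodge theory for a choice of Hermitian metrics gives contractions $h$. The operator $\pi(g)h\pi(g)^{-1}$ is the contraction for the metrics transported by $g$. The corresponding Laplacians, as operators between Sobolev spaces, depend on $g$ continuously in norm, and their kernels have constant dimension. So the Green operators and the harmonic projections are norm continuous as well. Thus $\cH$ and $\cH_M$ are acyclic $G$-complexes.

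Take $p>\dim_\R Z$. The commutator of $\bar\partial$ with a smooth bundle map has order zero, and the inclusion of the Sobolev space of order $-q$ in that of order $-q-1$ lies in $\cL^p$. Hence multiplication, taken to be zero in degree $-1$, gives equivariant homomorphisms
\[
C^\infty(Z)\to\cD(\cH),\qquad C^\infty(Z,\End(M\oplus\C^r))\to\cD(\cH_M\oplus\cH^{\oplus r}).
\]
Let $\alpha$ be the map induced by the first of these, followed by $\ind$.

The constant function $1$ acts as $1-e$, where $e$ is the projection onto $\cH^{-1}$. The identity operator belongs to $\cZ$. By additivity, $\alpha u$ is minus the index map on $\bE_*(\cL^p(\cH^{-1}))=\bE_*(\C)$. This proves i).

For ii), represent $[M]u$ by a morphism $\C\to C^\infty(Z,\End\C^r)$ as in \eqref{twist}. Since $\ind$ is compatible with direct summands, $\alpha[M]u$ is the index of its composite with the second homomorphism above. By \eqref{rotation}, this composite is diffeotopic to the one given by $M'=M$ and $j=q=1$. The latter sends $1$ to the projection onto $\cH_M$, which belongs to $\cZ$. So its index is zero.
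\end{proof}

Applying the proposition to the theory $\bE(C_c^\infty(X)\otimes-)$, we obtain maps $\alpha:\bE_*(X\times Z)\to\bE_*(X)$ for every $G$-manifold $X$.

\section{Reduction to proper actions}\label{sec:reduction}

Let $W$ be a $G$-manifold and $S\subset W$ a closed invariant subset. Call an equivariant line bundle $M$ \emph{positive along $S$} if it has a smooth section $s$ on $W$ which has no zeros on $S$ and satisfies $g(s)/s>0$ on $S$ for all $g\in G$. When $S=W$ we just say that $M$ is \emph{positive}.

\begin{lem}\label{lem:germ}
If $M$ is positive along $S$, then the image of $1-[M]$ on $\bE_*(W)$ is contained in the image of $\bE_*(W\setminus S)\to\bE_*(W)$.
\end{lem}
\begin{proof}
Let $\cG$ be the system of the quotients $C^\infty_C(W)/C^\infty_{C'}(W)$, where $C$ and $C'\subset C\setminus S$ are compact. This is the $G$-algebra of compactly supported germs along $S$. By nuclearity,
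\[
C_c^\infty(W\setminus S)\to C_c^\infty(W)\to\cG
\]
is an extension. The morphisms \eqref{twist} pass to $\cG$. By (a), it suffices to show that $[M]=1$ on $\bE_*(\cG)$.

On $\cG$, formulas \eqref{twist} and \eqref{rotation} only require that $qj=1$ near $S$. So we may take $M'$ trivial of rank one, $q=s$, and $j$ a smooth section of the dual of $M$ which equals $s^{-1}$ near $S$. Then $[M]$ is induced by
\[
\phi_g(f)=c(g,\cdot)f,\qquad c(g,w)=g(s)(w)/s(w).
\]
Let $O\subset G\times W$ be the open set where $c$ is defined and has positive real part. It contains $G\times S$. On $O$ put $c^t=\exp(t\log c)$, for $t\in[0,1]$ and the principal branch of the logarithm. The identity
\[
c^t(gh,w)=c^t(g,w)\,c^t(h,g^{-1}w)
\]
holds whenever the three pairs lie in $O$, because all three arguments of $c$ lie in $(-\pi/2,\pi/2)$.

Given compact sets $\Omega\subset G$ and $C\subset W$, choose $\psi\in C_c^\infty(W)$ equal to $1$ near $S\cap C$, with $\Omega\times\operatorname{supp}\psi\subset O$. For $g\in\Omega$ and $f\in C_C^\infty(W)$, put $\phi^t_g(f)=\psi\,c^t(g,\cdot)f$. A different $\psi$ changes this by a function supported in a fixed compact set disjoint from $S$. For $g$ and $h$ in compact sets, \eqref{morphism} holds up to an error of the same kind. So we obtain a morphism $\cG\to\cG\otimes C^\infty[0,1]$ from $\phi^0=1$ to $\phi^1=\phi$.
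\end{proof}

\begin{lem}\label{lem:proj}
Let $X$ be a $G$-manifold and $V$ a complex representation of $G$ of dimension $N\ge2$. Suppose that $U\subset X\times\bP(V)$ is given in one of the following two ways, where each $F_i\subset X\times V$ is an invariant subbundle of rank $i$.
\begin{itemize}
\item[i)] There is a flag $F_0\subset\dots\subset F_{N-1}$, and $U$ is the complement of $\bP(F_{N-1})$.
\item[ii)] There are a flag $F_0\subset\dots\subset F_{N-2}$ and an invariant decomposition $X\times V=F_{N-2}\oplus\Lambda\oplus\C$, where $\Lambda$ is a positive line bundle and $\C$ is the trivial one. The set $U$ consists of the lines whose components in $\Lambda$ and in $\C$ are both nonzero.
\end{itemize}
Then the composite $\bE_*(U)\to\bE_*(X\times\bP(V))\overset{\alpha}{\to}\bE_*(X)$ is surjective.
\end{lem}
\begin{proof}
Let $L=\cO(-1)$ be the tautological bundle. Whenever $F_i$ is defined and $i\ge1$, put
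\[
\chi_i=F_i/F_{i-1},\qquad S_i=\bP(F_i)\setminus\bP(F_{i-1}).
\]
In case ii), let $\chi_{N-1}$ be trivial, and put
\[
S_{N-1}=\big(\bP(F_{N-2}\oplus\Lambda)\cup\bP(F_{N-2}\oplus\C)\big)\setminus\bP(F_{N-2}).
\]
Set $W_0=X\times\bP(V)$ and $W_i=W_{i-1}\setminus S_i$. Then $S_i$ is a closed invariant submanifold of $W_{i-1}$, and $W_{N-1}=U$.

The bundle $M_i=L\otimes\chi_i^{-1}$ on $W_{i-1}$ is positive along $S_i$. Indeed, when $F_i$ is defined, the projection $L\to\chi_i$ is an equivariant isomorphism over $S_i$. In the remaining case $S_{N-1}$ has two disjoint pieces, over which $L$ is isomorphic to $\Lambda$ and to $\C$. In each case we get a suitable section over $S_i$, and it extends smoothly to $W_{i-1}$.

Let $y\in\bE_*(X)$. By Lemma \ref{lem:germ}, applied successively to $S_1,\dots,S_{N-1}$, the class
\[
z=(1-[M_{N-1}])\cdots(1-[M_1])\,u(y)
\]
comes from $\bE_*(U)$. Expanding the product, $z-u(y)$ is a sum of terms $\pm[L^k]u([\chi]y)$, where $1\le k\le N-1$ and $\chi$ is a line bundle on $X$. For these $k$ we have $H^*(\bP(V),\cO(-k))=0$. By Proposition \ref{prop:dolb}, $\alpha(z)=\alpha u(y)$, and $\alpha u$ is an isomorphism.
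\end{proof}

Write $\Pos$ for the manifold of positive definite Hermitian elements of $\C^n\otimes\overline{\C^n}$. Since $\Pos=GL_n(\C)/U(n)$ and $G$ is closed, $G$ acts properly on it.

\begin{thm}\label{thm:reduction}
There is a proper $G$-manifold $Y$ such that, for every stable theory $\bE$, there is a surjection
\[
\bE_*(C_c^\infty(Y))\to\bE_*(\C)
\]
which is natural in $\bE$.
\end{thm}
\begin{proof}
Let $X_0$ be the variety of complete flags $E_1\subset\dots\subset E_n=\C^n$. It satisfies $H^q(X_0,\cO)=0$ for $q>0$, so $\alpha:\bE_*(X_0)\to\bE_*(\C)$ is surjective by Proposition \ref{prop:dolb}. We construct $G$-manifolds $X_{2n}\to\dots\to X_1\to X_0$, each obtained from the previous one by Lemma \ref{lem:proj}. Bundles are pulled back without change of notation.

Let $0\le k<n$, and suppose that over $X_k$ we have invariant line bundles $\ell_1,\dots,\ell_k$ with
\[
\C^n=\ell_1\oplus\dots\oplus\ell_k\oplus E_{n-k}.
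\]
The hyperplane $H=\ell_1\oplus\dots\oplus\ell_k\oplus E_{n-k-1}$ has an evident complete invariant flag. Let $X_{k+1}$ be the complement of $\bP(H)$ in $X_k\times\bP(\C^n)$, and $\ell_{k+1}$ the tautological line. Then $\C^n=H\oplus\ell_{k+1}$, and case i) of the lemma applies. Over $X_n$ we obtain $\C^n=\ell_1\oplus\dots\oplus\ell_n$.

Now let $V=(\C^n\otimes\overline{\C^n})\oplus\C$. Over $X_n$ it is the direct sum of $\C$ and the invariant line bundles $\ell_i\otimes\bar\ell_j$. The bundle $\Lambda_k=\ell_k\otimes\bar\ell_k$ is positive. A suitable section is $s_k=v\otimes\bar v$, where $v\in\ell_k$ has length one for the standard inner product. For $1\le k\le n$, let $X_{n+k}\subset X_{n+k-1}\times\bP(V)$ be the open set given by case ii) of the lemma, with $\Lambda=\Lambda_k$. On it, the ratio of the two nonzero components is an invariant section $z_ks_k$ of $\Lambda_k$ without zeros. Since $G$ rescales $s_k$ by positive numbers, $|z_k|s_k$ is invariant too.

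Put $Y=X_{2n}$. Then $\sum_k|z_k|s_k$ is an equivariant map $Y\to\Pos$, so $Y$ is proper. The required surjection is the composite of the maps $\bE_*(X_{k+1})\to\bE_*(X_k)$ and $\bE_*(X_0)\to\bE_*(\C)$.
\end{proof}

\section{Comparison with the Baum--Connes assembly map}\label{sec:compa}

Fix a separable $G$-$C^*$-algebra $A$. Then $\bK(A)=KH(L^1_c(G,\cL^1\hot A))$. For a $C^*$-algebra $B$, the homotopy groups of $KH(\cK\otimes_{\min}B)$ are the operator $K$-groups of $B$ (\cite{sw}, \cite{CT}*{\S8}), and we write $K(B)$ for this spectrum. Suppose that a $G$-algebra $D$ is given with an equivariant homomorphism to a nuclear $C^*$-completion $\bar D$. Then we have a map of spectra
\[
\gamma:\bK(A\otimes D)\to K((A\otimes_{\min}\bar D)\rtimes_rG).
\]
For $D=\C$ this is the map in \eqref{intro:maps}. The group $G$ is exact \cite{kw}, so the target is excisive in $\bar D$.

\begin{lem}\label{lem:proper}
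If $Y$ is a proper $G$-manifold, then $\gamma$ is an equivalence for $D=C_c^\infty(Y)$ and $\bar D=C_0(Y)$.
\end{lem}
\begin{proof}
For a compact set $C\subset Y$, let $\fB_C$ be the space of integrable functions $f:G\to C_C^\infty(Y,A)$ such that $f(g)$ is supported in $C\cap gC$. It is an algebra. By properness its elements are supported in a fixed compact subset of $G$, and the system $(\fB_C)_C$ is isomorphic to $(A\otimes C_c^\infty(Y))\rtimes G$.

Choose an invariant Riemannian metric on $Y$, and put
\[
\|f\|_k=\frac1{k!}\int_G\sup_Y\|\nabla^kf(g)\|\,dg.
\]
Then $\|ff'\|_k\le\sum_i\|f\|_i\|f'\|_{k-i}$, and so $\|f^m\|_k=O(m^k\|f\|_0^{m-k})$ as $m\to\infty$. Hence $\fB_C$ is a locally multiplicatively convex Fr\'echet algebra. It is closed under holomorphic functional calculus in its closure $\bar\fB_C$ in the Banach algebra $L^1(G,C_0(Y,A))$.

By \cite{CT}*{Theorem 6.2.1}, $KH_*(\cL^1\hot\fB_C)$ is naturally the topological $K$-theory of $\fB_C$. By the density theorem, this is $K_*(\bar\fB_C)$. The union of the $\bar\fB_C$ is dense, so passing to the colimit gives
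\[
\bK_*(A\otimes C_c^\infty(Y))=K_*(L^1(G,C_0(Y,A))).
\]
Finally, for a proper $G$-$C^*$-algebra $B$, the map $L^1(G,B)\to B\rtimes_rG$ is an isomorphism in topological $K$-theory \cite{laf}*{\S1.7}.
\end{proof}

Let $X=\Pos$ with its invariant metric, and take $p>\dim X$. Let $\Psi$ be the sum of $\cL^p(L^2X)$ and the algebra of compactly supported classical pseudodifferential operators of order zero on $X$. A choice of quantization map identifies $\Psi$ with $\cL^p(L^2X)\oplus C_c^\infty(S^*X)$, and so makes it an object of $\cV$. Compactly supported operators of order $-1$ lie in $\cL^p$. So the symbol calculus shows that $\Psi$ is a $G$-algebra and that
\begin{equation}\label{psi}
\cL^p(L^2X)\to\Psi\to C_c^\infty(S^*X)
\end{equation}
is a linearly split extension. Its norm closure is an extension $\cK\to\bar\Psi\to C_0(S^*X)$. Multiplication operators give an equivariant homomorphism $m:C_c^\infty(X)\to\Psi$. Write $\sigma:C_c^\infty(X)\to C_c^\infty(S^*X)$ for its symbol.

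The mapping cone of $\sigma:C_0(X)\to C_0(S^*X)$ is $C_0(T^*X)$. So the cone of $m:C_0(X)\to\bar\Psi$ is an extension of $C_0(T^*X)$ by the suspension of $\cK$. In any of the usual $K$-theories with coefficients in a $C^*$-algebra $B$, we write $\partial$ for the boundary map of this extension. It goes from the theory of $B\otimes C_0(T^*X)$ to that of $B$, and it is an isomorphism exactly when $1\otimes m$ induces one.

\begin{lem}\label{lem:top}
For every separable $G$-$C^*$-algebra $B$, the map $\partial:\Ktop_*(G;B\otimes C_0(T^*X))\to\Ktop_*(G;B)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $H\subset G$ be a compact subgroup. It fixes a point of $X$, and the exponential map at that point identifies $X$ with a real representation of $H$. So $T^*X$ is a complex representation. The external product with its Thom class $\lambda$ is an isomorphism $K_*^H(B)\to K_*^H(B\otimes C_0(T^*X))$ \cite{kas80}. For $B=\C$ the map $\partial$ is the analytic index, so $\partial\lambda=\pm1$ \cite{as}. Since $\partial$ commutes with external products, it is an isomorphism on $K_*^H$ for every $B$.

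Hence $1\otimes m$ is an isomorphism on $K_*^H$ for every compact $H$. By the going-down principle \cite{ceo}*{Theorem 1.5}, a homomorphism with this property is an isomorphism on $\Ktop_*(G;-)$. The lemma follows from the long exact sequences for $\Ktop$ \cite{ce}*{Proposition 4.1}.
\end{proof}

Recall that $\mu$ commutes with boundary maps \cite{ce}, and that it is an isomorphism for proper coefficients \cite{cem}.

\begin{prop}\label{prop:m}
The map $1\otimes m:\bK(A\otimes C_c^\infty(X))\to\bK(A\otimes\Psi)$ is an equivalence.
\end{prop}
\begin{proof}
Consider the stable theory
\[
\bE(D)=\cofi\big(\bK(A\otimes D\otimes C_c^\infty(X))\to\bK(A\otimes D\otimes\Psi)\big).
\]
We must show that $\bE_*(\C)=0$. By Theorem \ref{thm:reduction}, it suffices to show that $\bE_*(C_c^\infty(Y))=0$ for every proper $G$-manifold $Y$.

By Lemma \ref{lem:proper}, $\gamma$ is an equivalence for $C_c^\infty(Y\times X)$ and for $C_c^\infty(Y\times S^*X)$. It is also one for $C_c^\infty(Y)\otimes\cL^p(L^2X)$, by the same lemma, Lemma \ref{lem:untwist} and stability. By \eqref{psi}, it is an equivalence for $C_c^\infty(Y)\otimes\Psi$. So with $B=C_0(Y,A)$, the spectrum $\bE(C_c^\infty(Y))$ is the cofiber of
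\[
K((B\otimes C_0(X))\rtimes_rG)\to K((B\otimes_{\min}\bar\Psi)\rtimes_rG).
\]
Both coefficient algebras are proper. So $\mu$ identifies this map, on homotopy groups, with the corresponding map in $\Ktop$. That map is an isomorphism by Lemma \ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathbf{C}(m)$ and $\mathbf{C}(\sigma)$ be the cofibers of the maps which $m$ and $\sigma$ induce on $\bK(A\otimes-)$. By \eqref{psi}, Lemma \ref{lem:untwist} and stability, there is a fibration sequence
\[
\bK(A)\to\mathbf{C}(m)\to\mathbf{C}(\sigma).
\]
Its middle term is zero by Proposition \ref{prop:m}. So its boundary map $\partial'$ is an isomorphism. The map $\gamma$ takes this sequence to the corresponding sequence in operator $K$-theory. Put $P=A\otimes C_0(T^*X)$. We obtain a commutative diagram
\[
\begin{array}{ccccc}
\pi_{*+1}\mathbf{C}(\sigma)&\overset{\gamma}{\longrightarrow}&K_*(P\rtimes_rG)&\overset{\mu}{\longleftarrow}&\Ktop_*(G;P)\\[2pt]
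\downarrow{\scriptstyle\partial'}&&\downarrow{\scriptstyle\partial}&&\downarrow{\scriptstyle\partial}\\[2pt]
\bK_*(A)&\overset{\gamma}{\longrightarrow}&K_*(A\rtimes_rG)&\overset{\mu}{\longleftarrow}&\Ktop_*(G;A).
\end{array}
\]
The top left map is an isomorphism by Lemma \ref{lem:proper}, applied to $X$ and $S^*X$. The top right map is an isomorphism because $P$ is proper. The right vertical map is an isomorphism by Lemma \ref{lem:top}. Define $\nu=\partial\mu^{-1}\gamma(\partial')^{-1}$, going around the top of the diagram. Then $\nu$ is an isomorphism and $\mu\nu=\gamma$.
\end{proof}

\section{Algebraic $K$-theory and discrete groups}\label{sec:coro}

\begin{proof}[Proof of Corollary \ref{coro:main}]
i) Partition $G$ into a locally finite family of relatively compact Borel sets $G_k$. Then $\fB=L^1_c(G,A)$ is the countable locally convex direct sum of the Banach spaces $L^1(G_k,A)$. A bilinear map on such a sum is continuous if it is so on each pair of summands. Hence $\fB$ is a complete locally convex algebra, and $\cL^1\hot\fB=R$. For algebras of this form, \cite{CT}*{Theorems 6.2.1 and 6.3.1} give an exact sequence
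\[
KH_{m+1}(R)\to HC_{m-1}(R)\to K_m(R)\to KH_m(R)\to HC_{m-2}(R).
\]
Substitute Theorem \ref{thm:main} in it. The last assertion holds because cyclic homology vanishes in negative degrees.

\smallskip
ii) For such $G$ and $A=\C$, the map $\mu$ is an isomorphism \cite{cen}. Now apply i) and Theorem \ref{thm:main}.

\smallskip
iii) Put $B=\cK\otimes_{\min}A$. Let $\iota:B\to\cL^1\hot B$ be the corner inclusion, and let $\theta:\cL^1\hot B\to\cK\otimes_{\min}B\cong B$ be given by a unitary $\ell^2\otimes_2\ell^2\cong\ell^2$. Both are equivariant. The map $\theta\iota$ is conjugation by an isometry, so it induces the identity on $KH_*(L^1_c(G,B))$.

The map $\iota\theta$ induces an endomorphism $\eta$ of the stable theory $\bE=\bK(B\otimes-)$. After $C^*$-completion, $\iota\theta$ is also conjugation by an isometry, so $\gamma\eta=\gamma$. By Lemma \ref{lem:proper}, $\eta$ is the identity on $\bE_*(C_c^\infty(Y))$ for $Y$ proper. The surjection of Theorem \ref{thm:reduction} is natural in $\bE$, so $\eta$ is the identity on $\bE_*(\C)=\bK_*(B)$. Therefore $\iota$ induces an isomorphism
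\[
KH_*(L^1_c(G,B))\cong\bK_*(B)\cong\Ktop_*(G;B)=\Ktop_*(G;A).
\]

\smallskip
iv) Completion gives a commutative square
\[
\begin{array}{ccc}
H_*^G(\cE(G,\fin),KH(\cL^1))&\longrightarrow&KH_*(\cL^1[G])\\[2pt]
\downarrow&&\downarrow{\scriptstyle\gamma}\\[2pt]
H_*^G(\cE(G,\fin),K^{\mathrm{top}}(\C))&\longrightarrow&K_*(C_r^*(G)).
\end{array}
\]
The left vertical map is an isomorphism, since it is one on the orbits $G/H$ with $H$ finite; see \cite{trace}*{\S3}. The bottom map is $\mu$ (\cite{hp}, \cite{kranz}), which is injective for closed subgroups of connected Lie groups \cite{kas88}. By Theorem \ref{thm:main}, $\gamma$ is then injective and has the same image as $\mu$. Hence the top map is an isomorphism.
\end{proof}

\begin{bibdiv}
\begin{biblist}

\bib{as}{article}{author={Atiyah, M. F.}, author={Singer, I. M.}, title={The index of elliptic operators. I}, journal={Ann. of Math. (2)}, volume={87}, date={1968}, pages={484--530}}

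\bib{balukh}{article}{author={Bartels, A.}, author={L{\"u}ck, W.}, title={Isomorphism conjecture for homotopy $K$-theory and groups acting on trees}, journal={J. Pure Appl. Algebra}, volume={205}, date={2006}, pages={660--696}}

\bib{bradd}{article}{author={Bradd, J.}, title={Compatible decomposition of the Casselman algebra and the reduced group $C^*$-algebra of a real reductive group}, eprint={arXiv:2312.11773}}

\bib{ce}{article}{author={Chabert, J.}, author={Echterhoff, S.}, title={Permanence properties of the Baum--Connes conjecture}, journal={Doc. Math.}, volume={6}, date={2001}, pages={127--183}}

\bib{cem}{article}{author={Chabert, J.}, author={Echterhoff, S.}, author={Meyer, R.}, title={Deux remarques sur l'application de Baum--Connes}, journal={C. R. Acad. Sci. Paris S\'er. I Math.}, volume={332}, date={2001}, pages={607--610}}

\bib{cen}{article}{author={Chabert, J.}, author={Echterhoff, S.}, author={Nest, R.}, title={The Connes--Kasparov conjecture for almost connected groups and for linear $p$-adic groups}, journal={Publ. Math. Inst. Hautes \'Etudes Sci.}, volume={97}, date={2003}, pages={239--278}}

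\bib{ceo}{article}{author={Chabert, J.}, author={Echterhoff, S.}, author={Oyono-Oyono, H.}, title={Going-down functors, the K\"unneth formula, and the Baum--Connes conjecture}, journal={Geom. Funct. Anal.}, volume={14}, date={2004}, pages={491--528}}

\bib{friendly}{article}{author={Corti{\~n}as, G.}, title={Algebraic v. topological $K$-theory: a friendly match}, journal={Lecture Notes in Math.}, volume={2008}, date={2011}, pages={103--165}}

\bib{trace}{article}{author={Corti{\~n}as, G.}, author={Tartaglia, G.}, title={Trace class operators, regulators, and assembly maps in $K$-theory}, journal={Doc. Math.}, volume={19}, date={2014}, pages={439--455}}

\bib{compact}{article}{author={Corti{\~n}as, G.}, author={Tartaglia, G.}, title={Compact operators and algebraic $K$-theory for groups which act properly and isometrically on Hilbert space}, eprint={arXiv:1311.6285}}

\bib{CT}{article}{author={Corti{\~n}as, G.}, author={Thom, A.}, title={Comparison between algebraic and topological $K$-theory of locally convex algebras}, journal={Adv. Math.}, volume={218}, date={2008}, pages={266--307}}

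\bib{cut}{article}{author={Cuntz, J.}, author={Thom, A.}, title={Algebraic $K$-theory and locally convex algebras}, journal={Math. Ann.}, volume={334}, date={2006}, pages={339--371}}

\bib{dh}{article}{author={DeBello, P.}, author={Higson, N.}, title={Pseudodifferential operators and the Connes--Kasparov isomorphism}, eprint={arXiv:2502.14985}}

\bib{fuchs}{article}{author={Fuchs, M.}, title={Cyclic cohomology and higher rank lattices}, eprint={arXiv:math/0612023}}

\bib{hp}{article}{author={Hambleton, I.}, author={Pedersen, E. K.}, title={Identifying assembly maps in $K$- and $L$-theory}, journal={Math. Ann.}, volume={328}, date={2004}, pages={27--57}}

\bib{klr}{article}{author={Kammeyer, H.}, author={L{\"u}ck, W.}, author={R{\"u}ping, H.}, title={The Farrell--Jones conjecture for arbitrary lattices in virtually connected Lie groups}, journal={Geom. Topol.}, volume={20}, date={2016}, pages={1275--1287}}

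\bib{kas80}{article}{author={Kasparov, G. G.}, title={The operator $K$-functor and extensions of $C^*$-algebras}, journal={Math. USSR-Izv.}, volume={16}, date={1981}, pages={513--572}}

\bib{kas88}{article}{author={Kasparov, G. G.}, title={Equivariant $KK$-theory and the Novikov conjecture}, journal={Invent. Math.}, volume={91}, date={1988}, pages={147--201}}

\bib{kw}{article}{author={Kirchberg, E.}, author={Wassermann, S.}, title={Permanence properties of $C^*$-exact groups}, journal={Doc. Math.}, volume={4}, date={1999}, pages={513--558}}

\bib{kranz}{article}{author={Kranz, J.}, title={An identification of the Baum--Connes and Davis--L\"uck assembly maps}, journal={M\"unster J. Math.}, volume={14}, date={2021}, pages={509--536}}

\bib{laf}{article}{author={Lafforgue, V.}, title={$K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, journal={Invent. Math.}, volume={149}, date={2002}, pages={1--95}}

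\bib{mty}{article}{author={Ma, Q.}, author={Tiwari, S.}, author={Yu, G.}, title={Decay rate and the Baum--Connes conjecture for high rank cocompact lattices}, eprint={arXiv:2612.24252}}

\bib{nistor}{article}{author={Nistor, V.}, title={Cyclic cohomology of crossed products by algebraic groups}, journal={Invent. Math.}, volume={112}, date={1993}, pages={615--638}}

\bib{smooth}{misc}{title={Periodic cyclic homology of smooth crossed product algebras}, note={Preprint, arXiv:2612.14944}}

\bib{pus}{article}{author={Puschnigg, M.}, title={Finitely summable Fredholm modules over higher rank groups and lattices}, journal={J. K-Theory}, volume={8}, date={2011}, pages={223--239}}

\bib{sw}{article}{author={Suslin, A. A.}, author={Wodzicki, M.}, title={Excision in algebraic $K$-theory}, journal={Ann. of Math. (2)}, volume={136}, date={1992}, pages={51--122}}

\bib{kh}{article}{author={Weibel, C. A.}, title={Homotopy algebraic $K$-theory}, journal={Contemp. Math.}, volume={83}, date={1989}, pages={461--488}}

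\bib{yu}{article}{author={Yu, G.}, title={The algebraic $K$-theory Novikov conjecture for group algebras over the ring of Schatten class operators}, eprint={arXiv:1106.3796}}

\bib{yun}{article}{author={Yuncken, R.}, title={The Bernstein--Gelfand--Gelfand complex and Kasparov theory for $SL(3,\C)$}, eprint={arXiv:0802.2094}}

\end{biblist}
\end{bibdiv}

\end{document}
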